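\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Pinched Metrics Without Strongly Positive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian metric has strongly positive curvature if its curvature operator becomes positive definite after adding a $4$-form. We show that no pinching of the sectional curvature by a constant independent of the dimension implies this property. In dimension $n$ the required pinching is at least $1-Cn^{-3/4}$, and strict quarter pinching is insufficient for every $n\geq 8$. The examples are built from commutators of matrices and are realized by metrics on spheres. We also show, by comparing volumes, that for fixed $\delta<1$ and large $n$ almost all $\delta$-pinched curvature operators fail to be strongly nonnegative.
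\end{abstract}
\maketitle

\section{Introduction and Results.}

We give $\Lambda^2\R^n$ the inner product in which the vectors $e_i\wedge e_j$, $i<j$, are orthonormal. For symmetric operators $R,S$ on $\Lambda^2\R^n$ we write
$$\ip{R}{S}=\tr RS \qquad\text{and}\qquad R(x,y,z,w)=\ip{R(x\wedge y)}{z\wedge w}.$$
We call $R$ a \emph{curvature operator} if it satisfies the Bianchi identity
$$R(x,y,z,w)+R(y,z,x,w)+R(z,x,y,w)=0.$$
Curvature operators form a vector space $\mathcal{C}_n$ of dimension $n^2(n^2-1)/12$, which contains the identity $I$.

By a \emph{plane} we mean a vector $\sigma=x\wedge y$ with $x,y$ orthonormal. The sectional curvature of $R$ is the following function of a plane:
$$\sec_R(\sigma)=\ip{R\sigma}{\sigma}.$$
For $0<\delta\leq 1$ we say that $R\in\mathcal{C}_n$ is \emph{$\delta$-pinched} if
$$\min \sec_R\geq \delta\max\sec_R>0.$$

\subsection{Strongly Positive Curvature.}
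A $4$-form $\xi$ defines a symmetric operator on $\Lambda^2\R^n$ by
$$\ip{\xi\alpha}{\beta}=\ip{\xi}{\alpha\wedge\beta}.$$
These operators make up the orthogonal complement of $\mathcal{C}_n$ among all symmetric operators. They have trace zero, and their quadratic forms vanish on planes.

A curvature operator $R$ is \emph{strongly positive} if $R+\xi$ is positive definite for some $4$-form $\xi$. It is \emph{strongly nonnegative} if some $R+\xi$ is positive semidefinite. The second condition says that $\sec_R$ is a sum of squares of linear forms in the Pl\"ucker coordinates of the plane.

Thorpe \cite{Th} showed that in dimension $4$ strong positivity is equivalent to $\sec_R>0$. In higher dimensions the addition of a $4$-form is one of the few practical ways to verify positive curvature. P\"uttmann \cite{Pu} used it to compute pinching constants of homogeneous spaces, and Grove, Verdiani and Ziller \cite{GVZ} used it to construct a new positively curved $7$-manifold. The condition was studied systematically by Bettiol and Mendes \cite{BM}.

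For $n\geq 5$ Zoltek \cite{Zo} found operators with $\sec_R\geq 0$ that are not strongly nonnegative. Bettiol, Kummer and Mendes \cite{BKM} proved that in these dimensions the condition $\sec_R\geq 0$ has no semidefinite description at all.

\subsection{The Pinching Constant.}
The results just quoted do not say how far the failure reaches toward constant curvature. To measure this we define
$$\delta_n=\inf\left\{\delta\in(0,1] \ \mid\ \text{every $\delta$-pinched $R\in\mathcal{C}_n$ is strongly nonnegative}\right\}.$$
If $\delta>\delta_n$ then every $\delta$-pinched operator is strongly positive, since we may first subtract a small multiple of $I$. The results of Thorpe and Zoltek give $\delta_4=0$ and $\delta_n>0$ for $n\geq 5$.

Is there one constant $\delta<1$ that works in all dimensions? For positivity of the complex sectional curvature the answer is yes. Strict $1/4$-pinching suffices, and this is the starting point of the differentiable sphere theorem of Brendle and Schoen \cite{BS}. For positivity of $R$ itself the answer is no, and Bourguignon and Karcher \cite{BK} gave a sufficient pinching constant that tends to $1$. Their estimate bounds $\delta_n$ from above. To the best of our knowledge the question has been open for strong positivity. We answer it in the negative.

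\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $n\geq 2$
$$1-\frac{C}{n^{3/4}}\ \leq\ \delta_n\ \leq\ 1-\frac{3}{n+1}.$$
\end{theorem}

The upper bound is that of \cite{BK}, and the lower bound is our main result. We do not determine the exact order of $1-\delta_n$. The lower bound comes from a random construction, but a weaker one can be obtained from explicit operators.

\begin{theorem}\label{explicit}
If $m\geq 3$ and $n\geq m^2-1$, then
$$\delta_n\geq 1-\frac{2}{m}.$$
In particular $\delta_n\geq 1/3$ for all $n\geq 8$.
\end{theorem}

Both theorems concern a single tangent space. They carry over to closed manifolds, where the pinching holds globally.

\begin{cor}\label{spheres}
Let $0<\delta<\delta_n$. Then $\mathbb{S}^n$ has a smooth metric with $\delta<\sec\leq 1$ everywhere, whose curvature operator fails to be strongly nonnegative on a nonempty open set. This applies to $\delta=1/4$ for every $n\geq 8$, and to each $\delta<1$ for all sufficiently large $n$.
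\end{cor}

\subsection{Typical Pinched Operators.}
In high dimensions such operators are the rule. Put
$$N=\binom{n}{2}\qquad\text{and}\qquad D=\frac{n^2(n^2-1)}{12}-1.$$
The curvature operators of trace $N$ are those with average sectional curvature $1$. They form an affine space of dimension $D$. Let $Pin'_{n,\delta}$ and $Str'_n$ be the sets of $\delta$-pinched and of strongly nonnegative operators in this space.

\begin{theorem}\label{volume}
For $n\geq 5$ and $0<\delta<1$,
$$\left(\frac{\Vol Str'_n}{\Vol Pin'_{n,\delta}}\right)^{1/D}\leq\frac{208}{(1-\delta)\sqrt n}.$$
\end{theorem}

This is a counterpart of the theorems of Blekherman that sums of squares are rare among nonnegative forms \cite{Bl1} and among convex forms \cite{Bl2}. The proof uses the volume bound for duals of orbitopes from \cite{BB,Bl2}. Theorems \ref{explicit} and \ref{volume} both stop at $1-\delta$ of order $n^{-1/2}$. To go further we restrict the curvature of a Lie algebra to a random subspace of a suitable dimension.

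Throughout the paper $C$ denotes an absolute constant that may change from line to line. For a matrix or a tensor, $|\cdot|$ is the Euclidean norm of its entries.

\section{An Obstruction from Commutators.}

We bound $\delta_n$ from below in two steps. Lemma \ref{test} shows that every positive semidefinite curvature operator gives a test for strong nonnegativity. Lemma \ref{comm} produces such operators from commutators. The simplest choice then proves Theorem \ref{explicit}. It will be convenient to write
$$\eta_n=\frac{1-\delta_n}{1+\delta_n}.$$

\begin{lemma}\label{test}
Let $V$ be a Euclidean space of dimension at most $n$, and let $S$ be a positive semidefinite curvature operator on $\Lambda^2V$. Let $Q$ be a symmetric operator on $\Lambda^2V$ with $|\ip{Q\sigma}{\sigma}|\leq b$ for all planes $\sigma$. Then
$$\eta_n\,|\ip{Q}{S}|\leq b\,\tr S.$$
\end{lemma}

\begin{proof}
Embed $V$ isometrically in $\R^n$ and extend $Q$ and $S$ by zero. The projection of a plane to $\Lambda^2V$ is decomposable and has length at most $1$, so the hypotheses are preserved. We may therefore take $V=\R^n$. By a limit we may also take $b>0$.

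Let $E$ be the orthogonal projection of $Q$ to $\mathcal{C}_n$. The difference $Q-E$ is a $4$-form, so
$$|\sec_E|\leq b\qquad\text{and}\qquad\ip{E}{S}=\ip{Q}{S}.$$
For $0<\eta<\eta_n$ the two operators $R=I\pm(\eta/b)E$ have sectional curvature in $[1-\eta,1+\eta]$. Since $(1-\eta)/(1+\eta)>\delta_n$, each of them has a $4$-form $\xi$ such that $R+\xi$ is positive semidefinite. As $S$ is orthogonal to $\xi$, we get
$$0\leq\ip{R+\xi}{S}=\tr S\pm\frac{\eta}{b}\ip{Q}{S}.$$
It remains to let $\eta$ tend to $\eta_n$.
\end{proof}

The next lemma is the standard formula for the curvature of a bi-invariant metric, up to a factor and pulled back by a linear map.

\begin{lemma}\label{comm}
Let $\mathfrak g$ be a real Lie algebra with an invariant inner product, and let $\varphi:V\to\mathfrak g$ be any linear map. Then
$$S(x,y,z,w)=\ip{[\varphi x,\varphi y]}{[\varphi z,\varphi w]}$$
defines a positive semidefinite curvature operator on $\Lambda^2V$.
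\end{lemma}

\begin{proof}
Define $\beta:\Lambda^2V\to\mathfrak g$ by $\beta(x\wedge y)=[\varphi x,\varphi y]$. Then $S=\beta^*\beta$ is positive semidefinite. By invariance,
$$S(x,y,z,w)=\ip{[[\varphi x,\varphi y],\varphi z]}{\varphi w},$$
so the Bianchi identity follows from the Jacobi identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Take $V=\mathfrak g=\mathfrak{su}(m)$ with $\ip{x}{y}=-\tr xy$, and let $\varphi$ be the identity. Suppose that $x$ has eigenvalues $i\lambda_1,\dots,i\lambda_m$. In an orthonormal basis of eigenvectors of $x$,
$$|[x,y]|^2=\sum_{a,c}(\lambda_a-\lambda_c)^2|y_{ac}|^2\leq 2|x|^2|y|^2.$$
Hence $0\leq\sec_S\leq 2$.

Let $(u_j)$ be an orthonormal basis of $\mathfrak g$. Using $\sum_a\lambda_a=0$ we compute
$$|\beta^*x|^2=\sum_{i<j}\ip{[u_i,u_j]}{x}^2=\frac12|\ad x|^2=\frac12\sum_{a,c}(\lambda_a-\lambda_c)^2=m|x|^2.$$
Thus $\beta\beta^*$ is $m$ times the identity, and $S^2=mS$.

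Now apply Lemma \ref{test} with $Q=S-I$ and $b=1$. Since $\ip{Q}{S}=(m-1)\tr S>0$, we obtain $\eta_n\leq 1/(m-1)$. This is the same as $\delta_n\geq 1-2/m$.
\end{proof}

The counterexamples here are the operators $R=I-\frac{1-\delta}{2}S$. They are $\delta$-pinched, and $\ip{R}{S}<0$ as soon as $\delta<1-2/m$.

\section{Bounds on the Pinching Constant.}

We now apply Lemma \ref{comm} to a Gaussian map $\varphi$ from a space of dimension $4k$ to matrices of size $4m$. We first reduce the problem to a bound on the maximum of a random $4$-linear form. We then estimate its $k$-th moment at a fixed point, and finally pass from this moment to the maximum. Random subspaces of matrices were used in a similar way, for a problem on quantum channels, by Aubrun, Szarek and Werner \cite{ASW}.

In this section $n\geq 8$ and
$$k=\lfloor n/4\rfloor,\qquad m=\lceil k^{3/4}\rceil.$$
In particular $2\leq m\leq k$ and $k^{3/2}\leq m^2$.

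\subsection{The Construction.}
Let $V=V_1\oplus V_2\oplus V_3\oplus V_4$, where $V_a$ has orthonormal basis $e^a_1,\dots,e^a_k$. Choose $4k$ real $m\times m$ matrices $G^a_i$, all of whose entries are independent standard Gaussians. For $x\in V_a$ put
$$G^a(x)=\sum_{i=1}^k\ip{x}{e^a_i}\,G^a_i.$$
We define a $4$-linear form on $V_1\times V_2\times V_3\times V_4$ by
$$T(x_1,x_2,x_3,x_4)=\tr\left(G^1(x_1)G^2(x_2)G^3(x_3)G^4(x_4)\right).$$
Let $T_{ijrs}=T(e^1_i,e^2_j,e^3_r,e^4_s)$ be its coefficients, and let $\|T\|_\infty$ be its maximum absolute value on unit vectors.

We give $\mathfrak{so}(4m)$ the entrywise inner product and divide its elements into blocks of size $m$, indexed modulo $4$. For $x\in V_a$ let $\varphi x$ be the matrix with $G^a(x)$ in block $(a,a+1)$, with $-G^a(x)^T$ in block $(a+1,a)$, and with zeros elsewhere. This defines a linear map $\varphi:V\to\mathfrak{so}(4m)$. Let $S$ be the operator given by Lemma \ref{comm}.

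\begin{lemma}\label{reduce}
For every choice of the matrices $G^a_i$,
$$\eta_n|T|^2\leq 2\,\|T\|_\infty\tr S.$$
\end{lemma}

\begin{proof}
Let $x_a\in V_a$, and put $A=G^1(x_1)G^2(x_2)$ and $B=G^3(x_3)G^4(x_4)$. The commutator $[\varphi x_1,\varphi x_2]$ has $A$ in block $(1,3)$ and $-A^T$ in block $(3,1)$. The commutator $[\varphi x_3,\varphi x_4]$ has $-B^T$ in block $(1,3)$ and $B$ in block $(3,1)$. All their other blocks vanish. Therefore
\begin{equation}\label{ST}
S(x_1,x_2,x_3,x_4)=-2\tr AB=-2\,T(x_1,x_2,x_3,x_4).
\end{equation}

Let $Q$ be the symmetric operator on $\Lambda^2V$ with quadratic form
$$\ip{Q\alpha}{\alpha}=\sum_{i,j,r,s}T_{ijrs}\ip{\alpha}{e^1_i\wedge e^2_j}\ip{\alpha}{e^3_r\wedge e^4_s}.$$
By \eqref{ST} we have $\ip{Q}{S}=-2|T|^2$.

Let $\sigma=x\wedge y$ be a plane, and let $x_a,y_a$ be the components of $x,y$ in $V_a$. Then
\begin{align*}
\ip{Q\sigma}{\sigma}={}&T(x_1,y_2,x_3,y_4)-T(x_1,y_2,y_3,x_4)\\
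&-T(y_1,x_2,x_3,y_4)+T(y_1,x_2,y_3,x_4).
\end{align*}
So Lemma \ref{test} applies with $b=4\|T\|_\infty$.
\end{proof}

\subsection{Moments of a Trace.}
For a random variable $X$ we write $\|X\|_p=(\E|X|^p)^{1/p}$. We use three standard facts, for which see \cite{DS}. Let $p\geq 2$.
\begin{itemize}
\item A standard Gaussian has $L^p$ norm at most $\sqrt p$.
\item A nonnegative $L$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\|f\|_p\leq\E f+CL\sqrt p$.
\item A standard Gaussian $m\times m$ matrix $G$ satisfies $\E\op{G}\leq 2\sqrt m$.
\end{itemize}
The last two give
\begin{equation}\label{opnorm}
\big\|\,\op{G}\big\|_p\leq C\left(\sqrt m+\sqrt p\right).
\end{equation}

The following bound can also be read off from the moment estimates of Lata{\l}a \cite{La}. We give a direct proof.

\begin{lemma}\label{moment}
Let $G_1,\dots,G_4$ be independent standard Gaussian $m\times m$ matrices. Then
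$$\|\tr(G_4G_3G_2G_1)\|_k\leq C\sqrt k\,m^2.$$
\end{lemma}

\begin{proof}
Put $a_j=\big\|\,|G_j\cdots G_1|\,\big\|_k$, so that $a_0=\sqrt m$. For a fixed matrix $B$, the function $G\mapsto|GB|$ has Lipschitz constant $\op{B}$ and mean at most $\sqrt m\,|B|$. We apply this conditionally on $B=G_{j-1}\cdots G_1$ and obtain
$$a_j\leq\sqrt m\,a_{j-1}+C\sqrt k\,\big\|\,\op{G_{j-1}\cdots G_1}\big\|_k.$$
For $j\leq 3$ the last term is at most $Ck^{j/2}$, by independence, \eqref{opnorm} and $m\leq k$. It follows that
$$a_3\leq C\left(m^2+mk^{1/2}+m^{1/2}k+k^{3/2}\right)\leq C\left(m^2+k^{3/2}\right)\leq Cm^2.$$
The last inequality is the reason for our choice of $m$.

Given $G_1,G_2,G_3$, the trace is a centered Gaussian with standard deviation $|G_3G_2G_1|$. Its $L^k$ norm is therefore at most $\sqrt k\,a_3$.
\end{proof}

\begin{cor}\label{maxT}
We have $\left(\E\|T\|_\infty^2\right)^{1/2}\leq C\sqrt k\,m^2$.
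\end{cor}

\begin{proof}
In the unit sphere of each $V_a$ fix a $1/8$-net with at most $17^k$ points. Moving the four arguments of $T$ to nearest points of the nets changes its value by at most $\|T\|_\infty/2$. Hence $\|T\|_\infty$ is at most twice the maximum absolute value of $T$ on the product of the nets.

For fixed unit vectors $x_a$ the matrices $G^a(x_a)$ are independent standard Gaussian matrices. Bounding the maximum of $k$-th powers by their sum and using Lemma \ref{moment}, we get
$$\left(\E\|T\|_\infty^k\right)^{1/k}\leq 2\cdot 17^4\cdot C\sqrt k\,m^2.$$
Since $k\geq 2$, this bounds the second moment as well.
\end{proof}

\subsection{Proof of the Main Bound.}
We now have all the estimates that we need.

\begin{proof}[Proof of Theorem \ref{main}]
For the lower bound we may assume $n\geq 8$, by enlarging $C$. Each coefficient $T_{ijrs}$ is a sum of $m^4$ uncorrelated centered variables of variance $1$. Therefore
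$$\E|T|^2=k^4m^4.$$
The trace of $S$ is the sum of $|[\varphi e,\varphi e']|^2$ over the $\binom{4k}{2}$ pairs of distinct basis vectors of $V$. Each term is at most $16m\op{\varphi e}^2\op{\varphi e'}^2$, and $\op{\varphi e^a_i}=\op{G^a_i}$. By the Cauchy--Schwarz inequality and \eqref{opnorm} with $p=8$, each term has $L^2$ norm at most $Cm^3$. Thus
$$\|\tr S\|_2\leq Ck^2m^3.$$
We take expectations in Lemma \ref{reduce}, and apply the Cauchy--Schwarz inequality and Corollary \ref{maxT}:
$$\eta_n\,k^4m^4\leq C\sqrt k\,m^2\cdot k^2m^3.$$
We conclude that
$$1-\delta_n\leq 2\eta_n\leq\frac{Cm}{k^{3/2}}\leq\frac{C}{n^{3/4}}.$$

For completeness we recall the proof of the upper bound from \cite{BK}, which holds for all $n\geq 2$. Suppose that $\delta\leq\sec_R\leq 1$, and put $q=\lfloor n/2\rfloor$. In a suitable orthonormal basis a given $\alpha\in\Lambda^2\R^n$ has the form $\sum_{j=1}^qa_j\,e_{2j-1}\wedge e_{2j}$. Berger's inequality \cite{Be} states that $|R(x,y,z,w)|\leq\frac23(1-\delta)$ for orthonormal $x,y,z,w$. Hence
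$$\ip{R\alpha}{\alpha}\geq\left(\delta-\frac23(1-\delta)(q-1)\right)\sum_{j=1}^qa_j^2.$$
The right side is nonnegative when $\delta\geq 1-3/(2q+1)$, and $2q+1\leq n+1$.
\end{proof}

\section{Volume Bounds.}

Let $M$ be the $D$-dimensional space of curvature operators of trace zero, and let $\Sigma$ be its unit ball. We translate $Pin'_{n,\delta}$ and $Str'_n$ into $M$ by subtracting $I$, and compare each of them with $\Sigma$.

\subsection{Pinched Operators.}
We use two known results. Let a compact group $G$ act orthogonally on $M$, and suppose that the orbit of $v$ spans $M$ affinely. Regard linear functionals $l$ on $M$ as functions on the orbit, with its invariant probability measure. Barvinok \cite[Corollary 2]{Ba} proved that
$$\|l\|_\infty\leq\alpha\|l\|_{2r}\quad\text{for all }l,$$
whenever the tensors $(gv)^{\otimes r}$ span a space of dimension at most $\alpha^{2r}$. Given this inequality, \cite[Theorem 1.1]{Bl2}, which extends the method of \cite{BB}, states that the set
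$$K=\{E\in M\mid\ip{E}{gv}\leq 1\text{ for all }g\in G\}$$
satisfies
\begin{equation}\label{orbit}
\left(\frac{\Vol K}{\Vol\Sigma}\right)^{1/D}\geq\frac1\alpha\sqrt{\frac{D}{2r|v|^2}}.
\end{equation}

\begin{lemma}\label{pinvol}
For $n\geq 5$,
$$\left(\frac{\Vol Pin'_{n,\delta}}{\Vol\Sigma}\right)^{1/D}\geq\frac{1-\delta}{16}\sqrt{\frac{D}{2n}}.$$
\end{lemma}

\begin{proof}
For a plane $\sigma$ let $v_\sigma=\sigma\otimes\sigma-I/N$. This operator lies in $M$, has length at most $1$, and satisfies $\ip{E}{v_\sigma}=\sec_E(\sigma)$ for $E\in M$. The vectors $\pm v_\sigma$ form one orbit of $G=O(n)\times\{\pm1\}$. They span $M$, because a curvature operator is determined by its sectional curvature. For this orbit
$$K=\{E\in M\ \mid\ |\sec_E|\leq 1\}.$$

If $\sigma=x\wedge y$ is a plane then
$$v_\sigma=(x\wedge y)\otimes(x\wedge y)-|x|^2|y|^2I/N.$$
So the coordinates of $v_\sigma^{\otimes r}$ are forms of degree $2r$ in $x$ and of degree $2r$ in $y$. For $r=n$ these tensors span a space of dimension at most
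$$\binom{3n-1}{2n}^2\leq 8^{2n}.$$
Thus \eqref{orbit} holds with $r=n$ and $\alpha=8$. The lemma follows because $Pin'_{n,\delta}$ contains $I+\frac{1-\delta}{2}K$.
\end{proof}

\subsection{Strongly Nonnegative Operators.}
Here we bound the volume by the mean width, as was done for sums of squares in \cite{Bl1} and for decomposable maps in \cite{SWZ}.

\begin{lemma}\label{strvol}
For $n\geq 5$,
$$\left(\frac{\Vol Str'_n}{\Vol\Sigma}\right)^{1/D}\leq\frac{2N^{3/2}}{\sqrt D}.$$
\end{lemma}

\begin{proof}
The set $Str'_n$ is the orthogonal projection to $\mathcal{C}_n$ of the positive semidefinite operators of trace $N$. In particular it is compact and convex. Hence for $\Gamma\in M$
$$\max_{R\in Str'_n}\ip{\Gamma}{R-I}=N\lambda_{\max}(\Gamma).$$

Let $\Gamma_0$ be a standard Gaussian vector in the space of all symmetric operators on $\Lambda^2\R^n$. It is known that $\E\lambda_{\max}(\Gamma_0)\leq\sqrt{2N}$, see \cite{DS}. The projection $\Gamma$ of $\Gamma_0$ to $M$ is a standard Gaussian vector in $M$, and $\Gamma=\E(\Gamma_0\mid\Gamma)$. Since $\lambda_{\max}$ is convex, Jensen's inequality gives $\E\lambda_{\max}(\Gamma)\leq\sqrt{2N}$.

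Urysohn's inequality bounds the left side in the lemma by the average of the support function of $Str'_n-I$ over the unit sphere of $M$. This average is
$$\frac{N\,\E\lambda_{\max}(\Gamma)}{\E|\Gamma|},$$
and $\E|\Gamma|\geq\sqrt{D/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
For $n\geq 5$ we have $N\leq n^2/2$ and $D\geq n^4/13$. Lemmas \ref{pinvol} and \ref{strvol} give
$$\left(\frac{\Vol Str'_n}{\Vol Pin'_{n,\delta}}\right)^{1/D}\leq\frac{32\sqrt{2n}\,N^{3/2}}{(1-\delta)D}\leq\frac{208}{(1-\delta)\sqrt n}.$$
\end{proof}

\section{Application to Metrics on Spheres.}

It remains to insert a given curvature operator into the round sphere with almost no loss of pinching. We use a logarithmic cutoff. This is a well-known device, and a general treatment is in \cite{BH}.

\begin{lemma}\label{insert}
Let $E\in\mathcal{C}_n$ satisfy $|\sec_E|\leq\eta$, and let $\varepsilon>0$. Then $\mathbb{S}^n$ has a smooth metric with $|\sec-1|\leq\eta+\varepsilon$ everywhere, whose curvature operator at one point is $I+E$.
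\end{lemma}

\begin{proof}
Let $g_0$ be the round metric, written in normal coordinates $x$ around a point. Define a symmetric tensor $h$ by
$$h_x(u,u)=-\frac13E(x,u,x,u).$$
By the usual expansion of a metric in normal coordinates, adding $h$ to the Euclidean metric produces the curvature operator $E$ at the origin.

Fix a smooth function $\theta:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For small $\rho>0$ put
$$\chi(x)=\theta\left(\rho\log\frac{|x|}{\rho}\right),\qquad\chi(0)=1.$$
This function is smooth, equals $1$ near the origin, and is supported in $|x|<\rho$. It satisfies
$$|x|\,|\partial\chi|+|x|^2|\partial^2\chi|=O(\rho).$$

Let $g=g_0+\chi h$. The entries of $h$ are quadratic forms in $x$. On $|x|<\rho$ we therefore have
$$g=g_0(0)+O(\rho^2),\qquad\partial g=O(\rho),\qquad\partial^2g=\partial^2g_0(0)+\chi\,\partial^2h+O(\rho),$$
with constants depending only on $n$, $E$ and $\theta$. The curvature tensor is a fixed linear expression in $\partial^2g$ plus terms quadratic in $\partial g$. So its components at $x$ are those of $I+\chi(x)E$, up to an error $O(\rho)$ that vanishes at the origin. Since $0\leq\chi\leq 1$, and $g=g_0$ outside the ball, any sufficiently small $\rho$ will do.
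\end{proof}

\begin{proof}[Proof of Corollary \ref{spheres}]
Choose $\delta'$ with $\delta<\delta'<\delta_n$, and a $\delta'$-pinched operator $R$ that is not strongly nonnegative. Scale $R$ so that $\max\sec_R+\min\sec_R=2$. Then $R=I+E$ with
$$|\sec_E|\leq\frac{1-\delta'}{1+\delta'}<\frac{1-\delta}{1+\delta}.$$
We apply Lemma \ref{insert} with a small $\varepsilon$ and rescale the resulting metric so that $\delta<\sec\leq 1$.

The strongly nonnegative operators form the cone over the compact set $Str'_n$, so they form a closed set. Hence strong nonnegativity fails on a neighborhood of the chosen point. The last sentence of the corollary follows from Theorem \ref{explicit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW} G. Aubrun, S. Szarek and E. Werner, \emph{Hastings's additivity counterexample via Dvoretzky's theorem}, Comm. Math. Phys. 305 (2011).

\bibitem{BH} C. B\"ar and B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. 75 (2022).

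\bibitem{Ba} A. Barvinok, \emph{Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits}, Found. Comput. Math. 2 (2002).

\bibitem{BB} A. Barvinok and G. Blekherman, \emph{Convex geometry of orbits}, in Combinatorial and Computational Geometry, MSRI Publ. 52 (2005).

\bibitem{Be} M. Berger, \emph{Sur quelques vari\'et\'es riemanniennes suffisamment pinc\'ees}, Bull. Soc. Math. France 88 (1960).

\bibitem{BKM} R. Bettiol, M. Kummer and R. Mendes, \emph{Convex algebraic geometry of curvature operators}, SIAM J. Appl. Algebra Geom. 5 (2021).

\bibitem{BM} R. Bettiol and R. Mendes, \emph{Strongly positive curvature}, Ann. Global Anal. Geom. 53 (2018).

\bibitem{Bl1} G. Blekherman, \emph{There are significantly more nonnegative polynomials than sums of squares}, Israel J. Math. 153 (2006).

\bibitem{Bl2} G. Blekherman, \emph{Convex forms that are not sums of squares}, arXiv preprint (2009).

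\bibitem{BK} J.-P. Bourguignon and H. Karcher, \emph{Curvature operators: pinching estimates and geometric examples}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem{BS} S. Brendle and R. Schoen, \emph{Manifolds with $1/4$-pinched curvature are space forms}, J. Amer. Math. Soc. 22 (2009).

\bibitem{DS} K. Davidson and S. Szarek, \emph{Local operator theory, random matrices and Banach spaces}, in Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland (2001).

\bibitem{GVZ} K. Grove, L. Verdiani and W. Ziller, \emph{An exotic $T_1\mathbb{S}^4$ with positive curvature}, Geom. Funct. Anal. 21 (2011).

\bibitem{La} R. Lata{\l}a, \emph{Estimates of moments and tails of Gaussian chaoses}, Ann. Probab. 34 (2006).

\bibitem{Pu} T. P\"uttmann, \emph{Optimal pinching constants of odd dimensional homogeneous spaces}, Invent. Math. 138 (1999).

\bibitem{SWZ} S. Szarek, E. Werner and K. \.Zyczkowski, \emph{Geometry of sets of quantum maps: a generic positive map acting on a high-dimensional system is not completely positive}, J. Math. Phys. 49 (2008).

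\bibitem{Th} J. Thorpe, \emph{On the curvature tensor of a positively curved $4$-manifold}, in Proceedings of the Thirteenth Biennial Seminar of the Canadian Mathematical Congress, Vol. 2 (1972).

\bibitem{Zo} S. Zoltek, \emph{Nonnegative curvature operators: some nontrivial examples}, J. Differential Geom. 14 (1979).

\end{thebibliography}

\end{document}
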